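\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}

\title{Diagonals of squares determine the two nonobtuse binary triangulations of the $n$-cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\newtheorem{rem}[Th]{Remark}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\TS}{\mathcal{T}_{\mathcal{S}}}
\newcommand{\TN}{\mathcal{T}_{\mathcal{N}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\maketitle

\vspace*{-12mm}
\begin{abstract}
Brandts, Dijkhuis, de Haan and K\v{r}\'{\i}\v{z}ek proved that for $n\geq 3$ there are, up to symmetry, exactly two ways to triangulate the unit $n$-cube with nonobtuse simplices and no new vertices. One has $n!$ simplices and the other has $\lceil n!({\rm e}-2)\rceil$. We give a short, self-contained proof. Its uniqueness part uses the angles only once, to show that the endpoints of an edge are joined to all vertices of the smallest cube face containing that edge. As a consequence, the diagonals of the square faces define at each vertex an equivalence relation on the coordinate directions. The theorem follows by looking at a vertex with the largest number of classes. No classification of simplices, no induction on $n$, and no separate treatment of low dimensions is needed.
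\end{abstract}
{\small{\bf Keywords:} unit cube, triangulation, binary simplex, nonobtuse simplex, path simplex, cube corner, barycentric coordinates.\\[1mm]
{\bf Mathematics Subject Classification:} 52B05, 52B11, 52C22.}

\section{Introduction}
Triangulations of the cube $I^n=[0,1]^n$ that use only its own vertices are hard to survey. Even the least number of simplices in such a triangulation, studied by Mara \cite{Mar}, has been determined only in low dimensions \cite{HuAn}. The situation changes completely if obtuse angles are forbidden.

An $n$-simplex is called binary if its vertices belong to $\{0,1\}^n$, and nonobtuse if none of its dihedral angles exceeds $\pi/2$. A binary triangulation of $I^n$ is a set of binary $n$-simplices with union $I^n$, any two of which meet in a common, possibly empty, face. It is nonobtuse if all its simplices are. The classical example is the standard triangulation $\TS^n$ into $n!$ path simplices \cite{Fre}. Brandts, Dijkhuis, de Haan and K\v{r}\'{\i}\v{z}ek \cite{BDHK} showed that there is essentially just one more, denoted by $\TN^n$. The purpose of this paper is to give a simpler proof of their theorem.

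The proof passes through a property of the edge graph alone. We call a binary triangulation hereditary if, whenever two vertices are joined in it, each of them is joined to every vertex of the smallest face of $I^n$ that contains both.\\[2mm]
{\bf Summary of the main results.} {\sl Let $n\geq 3$. For a binary triangulation $\TT$ of $I^n$ the following are equivalent:\\[2mm]
{\rm (a)} $\TT$ is nonobtuse;\\[1mm]
{\rm (b)} $\TT$ is hereditary;\\[1mm]
{\rm (c)} a symmetry of $I^n$ maps $\TT$ onto $\TS^n$ or onto $\TN^n$.\\[2mm]
The number of simplices in $\TN^n$ is
\[ \NN(n)=1+n!\sum_{k=2}^n\frac{1}{k!}, \qquad\mbox{so that}\qquad \NN(3)=5,\quad \NN(n)=n\NN(n-1)-n+2. \]
This is the first integer above $n!({\rm e}-2)$, and it is less than $n!$. Hence the two triangulations are not related by a symmetry, and $\TN^n$ has the fewest simplices among the nonobtuse binary triangulations.}\\[2mm]
The equivalence of (a) and (c), together with the count, is the main theorem of \cite{BDHK}. What we add is condition (b) and the proof that it leads to.

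\subsection{Related topics}
We are not aware of a proof of the theorem other than the one in \cite{BDHK}. That proof classifies orthogonal binary simplices by trees, examines the exterior facets of so-called fake path simplices and fake cube corners, and restricts the possible neighbors across an interior facet. It then settles $n=4$ by counting boundary tetrahedra, $n=5$ by computing normals for three explicit $5\times 5$ matrices, and $n\geq 6$ by induction. Here, these steps are replaced by Lemmas \ref{hered} and \ref{equiv} and by Theorem \ref{gap}, whose proofs are the same in every dimension.

Several ingredients are not new. That a nonobtuse simplex contains the feet of its altitudes is classical; see \cite{Fie,BKKS} for the angle properties of simplices. The resulting signs of the normals of a binary simplex, Lemma \ref{sign} below, are used in Section 4 of \cite{BDHK} and were studied systematically by Brandts and Cihangir \cite{BrCi}. The plan of showing that a single cube corner forces the whole triangulation, beginning with the simplex adjacent to it, comes from \cite{BDHK}. Pournin \cite{Pou} recognizes corners of the $4$-cube by the absence of diagonals at a vertex, as we do. Finally, apart from its angles, $\TN^n$ is older than \cite{BDHK}: it is the triangulation of the unit cube that occurs in Dang's $D_1$-triangulation of $\RR^n$ \cite{Dan}, for which Todd and Tun\c{c}el \cite{ToTu} use a description by facets. No result of these papers is assumed below.

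\subsection{Outline of this paper}
Section \ref{s2} proves that (a) implies (b). In Section \ref{s3} we write down $\TN^n$, verify that it is a nonobtuse triangulation, and count its simplices, which gives (c) $\Rightarrow$ (a). Section \ref{s4} proves that (b) implies (c), without any reference to angles.

\section{Nonobtuse binary simplices and their edges}\label{s2}
We write $e_1,\dots,e_n$ for the standard unit vectors and $\one$ for their sum. Inequalities, minima and maxima of vectors are taken entrywise, and $x$ and $y$ are comparable if $x\leq y$ or $y\leq x$. For a permutation $\pi$ of $\{1,\dots,n\}$ we put
\[ p^\pi_j=e_{\pi(1)}+\dots+e_{\pi(j)},\qquad 0\leq j\leq n. \]

\subsection{Simplices and triangulations in general}
For a vertex $v$ of an $n$-simplex $S$, let $\lambda_v$ be the affine function that equals $1$ at $v$ and $0$ at the other vertices. These functions are the barycentric coordinates of $S$, and $S$ is the set on which all of them are nonnegative. The gradient $g_v$ of $\lambda_v$ is an inward normal to the facet opposite $v$. Thus $S$ is nonobtuse if and only if
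\be\label{nonob} g_u^\top g_v\leq 0 \quad\mbox{for all distinct vertices $u,v$ of $S$.} \ee

For example, the hyperplanes $x_i=x_j$ cut $I^n$ into the $n!$ path simplices $\conv\{p_0^\pi,\dots,p_n^\pi\}$, which form $\TS^n$. For $\pi={\rm id}$ the barycentric coordinates are $1-x_1,\,x_1-x_2,\dots,x_{n-1}-x_n,\,x_n$. Each product in (\ref{nonob}) equals $0$ or $-1$, so $\TS^n$ is nonobtuse.

\begin{Le}\label{sign}{\sl If the origin is a vertex of a nonobtuse binary simplex $S$, then $g_0\leq 0$.}
\end{Le}
{\bf Proof.} At the point $f=-g_0/\|g_0\|^2$ we have $\lambda_0(f)=0$, and $\lambda_v(f)=g_v^\top f\geq 0$ for every other vertex $v$, by (\ref{nonob}). Hence $f\in S\subset I^n$, and so $f\geq 0$. \hfill $\Box$\\[2mm]
We will use three standard consequences of the face-to-face property of a binary triangulation $\TT$:\\[2mm]
$\bullet$ the faces of simplices of $\TT$ that lie in a given face of $I^n$ triangulate that face;\\[1mm]
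$\bullet$ a facet of a simplex of $\TT$ that is not contained in $\partial I^n$ belongs to a second simplex of $\TT$;\\[1mm]
$\bullet$ distinct edges of $\TT$ have distinct midpoints.\\[2mm]
In particular, exactly one diagonal of each square face of $I^n$ is an edge of $\TT$.

\subsection{Hereditary triangulations}
\begin{Def}{\rm Let $\TT$ be a binary triangulation and $u,v,w\in\{0,1\}^n$. We say that $u$ and $v$ are joined, and write $u\sim v$, if they are vertices of a common simplex of $\TT$. This includes the case $u=v$. We say that $w$ lies between $u$ and $v$ if $w_i\in\{u_i,v_i\}$ for all $i$. The triangulation is hereditary if
\begin{equation}\label{H}\tag{H} u\sim v \ \mbox{ and }\ w \mbox{ lies between $u$ and $v$}\quad\Longrightarrow\quad u\sim w. \end{equation}}
\end{Def}
Property (\ref{H}) is preserved by the symmetries of $I^n$, and it passes to the triangulation induced on any face of $I^n$.

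\begin{Le}\label{hered}{\sl Every nonobtuse binary triangulation $\TT$ of $I^n$ is hereditary.}
\end{Le}
{\bf Proof.} By symmetry we may take $u=0$ in (\ref{H}), so that $0\sim v$ and $w\leq v$. Let $\varphi:I^n\to\RR$ be equal to $\lambda_0$ on each simplex of $\TT$ that has $0$ as a vertex, and to zero on the other simplices. Since $\TT$ is face-to-face, $\varphi$ is well defined and continuous. By Lemma \ref{sign} its gradient on each simplex is nonpositive. A segment in $I^n$ splits into finitely many pieces, each within one simplex, and therefore $\varphi(x)\geq\varphi(y)$ whenever $x\leq y$. In particular,
\[ \varphi(tw)\geq\varphi(tv)\geq 1-t>0 \qquad\mbox{for } 0\leq t<1. \]
So these points $tw$ lie in the union of the simplices with vertex $0$. That union is closed, hence one of these simplices contains $w$. Being an extreme point of $I^n$, the point $w$ is a vertex of that simplex. \hfill $\Box$

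\section{The triangulation $\TN^n$}\label{s3}
Let $n\geq 2$. We define $\TN^n$ as the set consisting of the cube corner $K^n=\conv\{0,e_1,\dots,e_n\}$ and of
\be\label{Sk} S_{\pi,k}=\conv\{e_{\pi(1)},\dots,e_{\pi(k)},\ p^\pi_k,\dots,p^\pi_n\} \ee
for all permutations $\pi$ and all $k\in\{2,\dots,n\}$. These are the simplices that are obtained in \cite{BDHK} by repeated coning.

\begin{Th}\label{exist}{\sl $\TN^n$ is a nonobtuse binary triangulation of $I^n$.}
\end{Th}
{\bf Proof.} Put $t=(x_1+\dots+x_k-1)/(k-1)$, and let $x_{n+1}=0$ and $e_{n+1}=0$. For every $x\in\RR^n$,
\be\label{bary} x=\sum_{i\leq k}(x_i-t)\,e_i+(t-x_{k+1})\,p^{\rm id}_k+\sum_{k<j\leq n}(x_j-x_{j+1})\,p^{\rm id}_j, \ee
and the coefficients add up to $1$. So $S_{{\rm id},k}$ is an $n$-simplex with these coefficients as its barycentric coordinates. The other $S_{\pi,k}$ arise from it by permuting the coordinates.

{\sl Angles.} With $q=p^{\rm id}_k/(k-1)$, the gradients of the coefficients are $e_i-q$ for $i\leq k$, then $q-e_{k+1}$, and $e_j-e_{j+1}$ for $j>k$. For distinct $i,i'\leq k$ we have
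\[ (e_i-q)^\top(e_{i'}-q)=\frac{2-k}{(k-1)^2}\leq 0,\qquad (e_i-q)^\top(q-e_{k+1})=\frac{-1}{(k-1)^2}<0, \]
and all other products in (\ref{nonob}) are $0$ or $-1$. The gradients $-\one,e_1,\dots,e_n$ belonging to $K^n$ also satisfy (\ref{nonob}).

{\sl Covering.} A point $x\in I^n$ with $\sum x_i<1$ lies in $K^n$ and in no $S_{\pi,k}$. Let therefore $\sum x_i\geq 1$, let $s_1\geq s_2$ be the two largest entries of $x$, and consider
\[ h(r)=r+\sum_{i=1}^n\max(x_i-r,0). \]
This function is continuous and strictly decreasing on $[0,s_2]$, with $h(0)\geq 1$ and $h(s_2)=s_1\leq 1$. So $h(\tau)=1$ for exactly one $\tau\in[0,s_2]$. Order the coordinates decreasingly and choose $k\geq 2$ with $x_k\geq\tau\geq x_{k+1}$. Then $h(\tau)=1$ says that $\tau=t$, and all coefficients in (\ref{bary}) are nonnegative. Hence $x$ lies in one of the simplices (\ref{Sk}).

{\sl Intersections.} Let $S_{\pi,k}$ be any of the simplices (\ref{Sk}) that contain $x$. Its barycentric coordinates at $x$ are nonnegative, so its value of $t$ satisfies $0\leq t\leq s_2$ and $h(t)=1$. Thus $t=\tau$. By (\ref{bary}), the weight given to any unit vector $e_i$ is $\max(x_i-\tau,0)$. The weight given to any binary vector $y$ with at least two ones is the length of the interval of those $r\in(0,\tau]$ for which $\{i: x_i\geq r\}=\{i:y_i=1\}$. Here a vector that is not a vertex of the simplex has weight zero. These weights depend on $x$ only. If $x$ also lies in $K^n$, then $\sum x_i=1$ and $\tau=0$, and they are its weights in $K^n$ as well. Consequently, a point in two simplices of $\TN^n$ is a convex combination of their common vertices. \hfill $\Box$

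\begin{Th}\label{count}{\sl $\TN^n$ has $\NN(n)=1+\sum_{k=2}^n n!/k!$ simplices, and $\NN(n)$ is the first integer above $n!({\rm e}-2)$. For $n\geq 3$ we have $\NN(n)=n\NN(n-1)-n+2$ and $\NN(n)<n!$.}
\end{Th}
{\bf Proof.} The simplex $S_{\pi,k}$ determines, and is determined by, the number $k$ and the sequence $\pi(k+1),\dots,\pi(n)$. There are $n!/k!$ such sequences. This gives the formula, and with it $\NN(n)-1=n(\NN(n-1)-1)+1$. Next,
\[ n!({\rm e}-2)-(\NN(n)-1)=\sum_{k>n}\frac{n!}{k!} \]
is positive and less than $\sum_{j\geq 1}(n+1)^{-j}=1/n$. Finally, $\NN(n)<n!({\rm e}-2)+1<n!$ for $n\geq 3$, because $6(3-{\rm e})>1$. \hfill $\Box$

\section{Uniqueness}\label{s4}
Throughout this section, $n\geq 3$ and $\TT$ is a hereditary binary triangulation of $I^n$. In Section \ref{s41} we divide, at each vertex, the directions $1,\dots,n$ into classes. With $m$ the largest number of classes at any vertex, we then show:\\[2mm]
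$\bullet$ if $m\leq 2$, then $\TT=\TS^n$ up to symmetry (Section \ref{s42});\\[1mm]
$\bullet$ if $m=n$, then $\TT=\TN^n$ up to symmetry (Section \ref{s43});\\[1mm]
$\bullet$ no other value of $m$ occurs (Section \ref{s44}).

\subsection{Classes of directions at a vertex}\label{s41}
{\bf Notation.} For $v\in\{0,1\}^n$, let $v^i$ be the vertex obtained by flipping the $i$-th entry of $v$, and let $v^{ij}=(v^i)^j$. We write
\[ i\equiv_v j \quad\Longleftrightarrow\quad v\sim v^{ij}. \]
For $i\neq j$ this means that the square through $v$ in the directions $i$ and $j$ is split by its diagonal at $v$. The other diagonal of this square connects $v^i$ with $v^j$. Exactly one of the two is an edge of $\TT$, so
\be\label{flip} i\equiv_{v^i}j\quad\Longleftrightarrow\quad i\not\equiv_v j \qquad\qquad (i\neq j). \ee

\begin{Le}\label{equiv}{\sl For each vertex $v$, the relation $\equiv_v$ is an equivalence relation on $\{1,\dots,n\}$.}
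\end{Le}
{\bf Proof.} Only transitivity needs proof. If it fails, we may assume by symmetry that $v=0$ and
\[ 0\sim e_1+e_2,\qquad 0\sim e_1+e_3,\qquad 0\not\sim e_2+e_3. \]
The last condition shows that $\conv\{0,e_2,e_3\}$ is a face of a simplex of $\TT$. This simplex is $n$-dimensional, so it has a vertex $p$ with $p_1=1$. If $p_2=0$, then $e_1$ lies between $e_2$ and $p$. By (\ref{H}) this gives $e_2\sim e_1$, which is incompatible with $0\sim e_1+e_2$. Hence $p_2=1$, and in the same way $p_3=1$. But then $e_2+e_3$ lies between $0$ and $p$, and (\ref{H}) gives $0\sim e_2+e_3$, a contradiction. \hfill $\Box$\\[2mm]
We can now speak of the classes at a vertex, and (\ref{flip}) takes the following form.\\[2mm]
{\bf Flip rule.} {\sl The class of $i$ at $v^i$ consists of $i$ and all directions outside the class of $i$ at $v$.}

\begin{rem}{\rm In $\TS^n$ the classes at a vertex are the positions of its ones and the positions of its zeros. In $\TN^n$ there are $n$ classes at the origin and one class at each $e_i$. At $e_1+e_2$ the classes are $\{1\}$, $\{2\}$ and $\{3,\dots,n\}$, so the corner is found from there by flipping two inequivalent directions. This suggests the move made in Section \ref{s44}.}
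\end{rem}

\subsection{The standard triangulation}\label{s42}
\begin{Th}\label{standard}{\sl If there are at most two classes at each vertex, then $\TT=\TS^n$ up to symmetry.}
\end{Th}
{\bf Proof.} At each vertex the directions are split into two parts, of which one may be empty. By the flip rule, passing from $v$ to $v^i$ just moves $i$ to the other part. Flipping all directions of one part therefore leads to a vertex with a single class, which we take as the origin. The two parts at a vertex $x$ are then $\{i:x_i=1\}$ and $\{i:x_i=0\}$.

Suppose that two incomparable vertices $x$ and $y$ are joined, say with $x_i>y_i$ and $x_j<y_j$. Then $x^{ij}$ lies between them, and (\ref{H}) gives $i\equiv_x j$, although $x_i=1$ and $x_j=0$. So the $n+1$ vertices of each simplex of $\TT$ form a chain, that is, $\TT\subset\TS^n$. As both triangulate $I^n$, they are equal. \hfill $\Box$

\subsection{The triangulation with a cube corner}\label{s43}
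\begin{Th}\label{corner}{\sl If there are $n$ classes at the origin, then $\one$ is joined to every nonzero vertex, and $\TT=\TN^n$.}
\end{Th}
{\bf Proof.} The origin is not joined to any $e_i+e_j$ with $i\neq j$, and hence by (\ref{H}) not to any vertex with two or more ones. So the only simplex of $\TT$ at the origin is $K^n$. Its facet $\conv\{e_1,\dots,e_n\}$ belongs to a second simplex, whose remaining vertex $p$ is not in $K^n$ and thus not joined to $0$. If some entry $p_j$ were zero, then $0$ would lie between $p$ and $e_j$, contrary to (\ref{H}). Hence $p=\one$, and $\one\sim e_i$ for all $i$.

Each nonzero vertex $x$ lies between $\one$ and some $e_i$, so $\one\sim x$. A second application of (\ref{H}) shows that
\be\label{comp} x\sim y\quad\mbox{for all vertices with } 0\neq x\leq y. \ee

Now let $S\in\TT$ with $S\neq K^n$, so that $0$ is not a vertex of $S$. Suppose that $x$ and $y$ are incomparable vertices of $S$. If $\min(x,y)\neq 0$, then by (\ref{comp}) the segment from $\min(x,y)$ to $\max(x,y)$ is a second edge of $\TT$ with midpoint $(x+y)/2$, which is impossible. So $\min(x,y)=0$. Then $0$ lies between $x$ and $y$, both are joined to $0$, and both are unit vectors.

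It follows that the vertices of $S$ that are not unit vectors form a chain, which is nonempty because $S$ has $n+1$ vertices. Its least element $z$ has $k\geq 2$ ones, and each unit vector in $S$ is below $z$. Thus $S$ has at most $k$ unit vectors and at most $n-k+1$ other vertices. Both bounds must be attained, which means that $S$ is of the form (\ref{Sk}). Therefore $\TT\subset\TN^n$, and equality follows from Theorem \ref{exist}. \hfill $\Box$

\subsection{Triangulations with an intermediate number of classes}\label{s44}
It remains to show that these do not exist.

\begin{Th}\label{gap}{\sl The largest number $m$ of classes at a vertex satisfies $m\leq 2$ or $m=n$.}
\end{Th}
{\bf Proof.} Suppose that $3\leq m<n$, and let $v$ be a vertex with $m$ classes. Choose distinct directions $i,j$ from one class, and directions $a$ and $b$ from a second and a third class. We record this grouping of the four directions as $ij|a|b$. Put $w=v^{ab}$.

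By the flip rule, all four directions are equivalent at $v^a$, and so $b$ is equivalent to none of $i,j,a$ at $w$. In the same way, $a$ is equivalent to none of $i,j,b$ at $w$. The grouping at $w$ is therefore $ij|a|b$ or $i|j|a|b$. We exclude both.

{\sl The grouping at $w$ is $ij|a|b$.} Then by the flip rule it is $iab|j$ both at $v^i$ and at $w^i$. These two vertices have the common neighbor
\[ u=(v^i)^a=(w^i)^b. \]
Arriving at $u$ from $v^i$, the flip rule gives $a\equiv_u j$ and $a\not\equiv_u b$. Arriving from $w^i$, it gives $b\equiv_u j$. This contradicts Lemma \ref{equiv}.

{\sl The grouping at $w$ is $i|j|a|b$.} Then $m\geq 4$ by the maximality of $m$, so there is a direction $c$ that is equivalent to none of $i,j,a,b$ at $v$. Consider the $4$-dimensional face of $I^n$ through $v$ in the directions $a,b,c,i$, with $v$ as its origin. Its induced triangulation is hereditary and has four classes at $v$. By Theorem \ref{corner}, the vertex of this face opposite $v$, which is $w^{ci}$, is joined to $w$. This says that $c\equiv_w i$. The same argument with $j$ in place of $i$ gives $c\equiv_w j$. Hence $i\equiv_w j$ by Lemma \ref{equiv}, again a contradiction. \hfill $\Box$\\[2mm]
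Theorems \ref{standard}, \ref{corner} and \ref{gap} show that every hereditary binary triangulation is $\TS^n$ or $\TN^n$ up to symmetry. Together with Lemma \ref{hered} and Theorems \ref{exist} and \ref{count}, this proves all the results summarized in the introduction.

\begin{thebibliography}{99}
\bibitem{BrCi} J. Brandts and A. Cihangir, On the combinatorial structure of $0/1$-matrices representing nonobtuse simplices, {\sl Appl. Math.} 64 (2019), 1--31.

\bibitem{BDHK} J. Brandts, S. Dijkhuis, V. de Haan, and M. K\v{r}\'{\i}\v{z}ek, There are only two nonobtuse binary triangulations of the unit $n$-cube, {\sl Comput. Geom.} 46 (2013), 286--297; arXiv:1209.3875.

\bibitem{BKKS} J. Brandts, S. Korotov, M. K\v{r}\'{\i}\v{z}ek, and J. \v{S}olc, On nonobtuse simplicial partitions, {\sl SIAM Rev.} 51 (2009), 317--335.

\bibitem{Dan} C. Dang, The $D_1$-triangulation of $\RR^n$ for simplicial algorithms for computing solutions of nonlinear equations, {\sl Math. Oper. Res.} 16 (1991), 148--161.

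\bibitem{Fie} M. Fiedler, \"Uber qualitative Winkeleigenschaften der Simplexe, {\sl Czechoslovak Math. J.} 7 (1957), 463--478.

\bibitem{Fre} H. Freudenthal, Simplizialzerlegungen von beschr\"ankter Flachheit, {\sl Ann. of Math.} 43 (1942), 580--582.

\bibitem{HuAn} R. B. Hughes and M. R. Anderson, Simplexity of the cube, {\sl Discrete Math.} 158 (1996), 99--150.

\bibitem{Mar} P. S. Mara, Triangulations for the cube, {\sl J. Combin. Theory Ser. A} 20 (1976), 170--177.

\bibitem{Pou} L. Pournin, The flip-graph of the $4$-dimensional cube is connected, {\sl Discrete Comput. Geom.} 49 (2013), 511--530.

\bibitem{ToTu} M. J. Todd and L. Tun\c{c}el, A new triangulation for simplicial algorithms, {\sl SIAM J. Discrete Math.} 6 (1993), 167--180.
\end{thebibliography}

\end{document}
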